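\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{claim*}{{\it Claim}}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\One}[1]{{\mathbbm 1}{\{#1\}}}
\newcommand{\df}{\mathrm{def}}

\title{Almost bijective dynamics on graphs of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How close to a bijection can a finite dynamical system be if each of its variables reads only a few others? More generally, given an alphabet $A$ of size $q$, what in-degree does a system $f:A^n\to A^n$ need in order to miss exactly $\delta$ configurations? For in-degree at most $d$, the best published bound says that a non-bijective system misses about $n/d$ configurations or more. We show that the right value is exponential. The minimum is exactly $2^{\lceil n/(d-1)\rceil-1}$ whenever $d-1$ does not divide $n-1$, whatever the alphabet. In the remaining case we determine it within a factor of two, and exactly if $q=2$. We then treat all the ranks: for fixed $q$ and $1\leq\delta\leq q^n-2$, the in-degree needed is $\Theta(n/(1+\log_2\delta))$. This characterizes the ranks of systems of bounded in-degree.
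\end{abstract}

\section{Introduction}\label{sec:intro}

Let $q\geq 2$ and $A=\{0,\dots,q-1\}$. We consider maps
\[
f:A^n\to A^n,\qquad f(x)=(f_1(x),\dots,f_n(x)),
\]
known as {\em finite dynamical systems} or {\em automata networks}, and as {\em boolean networks} when $q=2$. They are classical models of neural and genetic regulation \cite{MP43,K69,T73}, and they include cellular automata on finite grids.

\medskip
The {\em interaction graph} of $f$ records which variables each $f_i$ reads, and its maximum in-degree is the {\em degree} of $f$. A large literature relates this graph to the dynamics (see \cite{G20} for a survey). In most models the degree is small, and Aracena, Bridoux, Gadouleau, Guillon, Perrot, Richard and Theyssier \cite{ABG26} therefore asked: {\em which dynamics can be realized with a bounded degree?}

\medskip
Here we answer this question for the {\em rank} of $f$, that is, its number of images. A configuration without preimage is an {\em orphan}, and the number of orphans is the {\em defect} of $f$. A boolean network of defect one has degree $n$ \cite{ZA25}. It is proved in \cite{ABG26} that a non-bijective system of degree $d$ has defect at least
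\[
\frac{n+\log_q2}{d+\log_q2},
\]
and at least $2^{n-2}$ when $q=d=2$. In the other direction, \cite{ABG26} constructs, for odd $q$, a system of defect two and degree $\lceil 2n/3\rceil$, whereas the bound above only requires a degree of about $n/2$. These results leave open the optimal degree for defect two. More importantly, they leave open whether a bounded degree allows a polynomial number of orphans, and which ranks it allows at all.

\medskip
Our constructions resemble the method by which Gadouleau and Richard \cite{GR16} obtain fast convergence on digraphs with many cycles. They build local functions from conjunctions of tests such as $\One{x_j=1}$. Every arc is then present in the interaction graph, but one failed test makes a vertex ignore its other inputs. On a primitive digraph, a single zero decides the fate of the whole conjunctive network, and only one configuration escapes. Our tests act on the equation $f(x)=y$ rather than on the iterations of $f$. We place a conjunction of tests on each arc of a cycle, so that the arcs together test all the variables. If one test fails, the cycle is cut and the equation has a unique solution. Injectivity can thus fail only on a very small set, which no single vertex is able to recognize. Adding bits modulo two along a path guarded by local tests is a device of Kari \cite{K94} and Durand \cite{D94} for two-dimensional cellular automata, and the same mechanism makes the map $\chi$ of Daemen \cite{D95} non-injective on even rings. We show that it is optimal, and that it can be tuned to give any defect.

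\medskip
We begin in Section~\ref{sec:general} with the smallest positive defect in degree at most $d$. We prove that it lies between $2^{\lceil (n-1)/(d-1)\rceil-1}$ and $2^{\lceil n/(d-1)\rceil-1}$. These two numbers are equal unless $d-1$ divides $n-1$, and they do not depend on the alphabet. We also prove that, for $q\geq 3$, the optimal degree for defect two is $\lceil (n+1)/2\rceil$. In Section~\ref{sec:boolean} we obtain the exact value for all $n$ and $d$ in the boolean case. We have not been able to remove the factor of two when $q\geq 3$ and $d-1$ divides $n-1$, except for $n=d$ and $n=2d-1$.

\medskip
We then turn, in Section~\ref{sec:prescribed}, to a prescribed defect $\delta$. For fixed $q$ and every $1\leq\delta\leq q^n-2$, the optimal degree is $n/(1+\log_2\delta)$ up to a constant factor. This factor is $1+o(1)$ when $\delta\to\infty$ and $\log_2\delta=o(n/\log_2 n)$. Consequently, a sequence of ranks can be realized with bounded degree if and only if its non-zero defects grow exponentially.

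\section{Preliminaries}\label{sec:def}

We write $[n]=\{1,\dots,n\}$, and $\log$ is the logarithm in base two. We identify $A$ with the ring $\mathbb{Z}_q$, and $\oplus$ is the addition of bits modulo two. The indicator of a statement $P$ is $\One{P}$. A {\em function on} a finite set $V$ of vertices is a map $f:A^V\to A^V$; unless stated otherwise, $V=[n]$. The restriction of $x\in A^V$ to $U\subseteq V$ is $x_U$. A test on $x_U$, such as $x_U=0$, is true when $U$ is empty.

\begin{definition}
The {\em interaction graph} $G$ of $f$ has vertex set $V$, and an arc from $j$ to $i$ when $f_i(x)\neq f_i(y)$ for some $x,y$ that differ only at $j$ (loops are allowed). We write $G(i)$ for the set of in-neighbors of $i$, and $G(U)=\bigcup_{i\in U}G(i)$. The {\em degree} of $f$ is $\max_i|G(i)|$.
\end{definition}

\begin{definition}
The {\em defect} of $f$ is $\df(f)=|A^V\setminus f(A^V)|$. We denote by $\mu_q(n,d)$ the minimum defect of a non-bijective function on $[n]$ of degree at most $d$. For $0\leq\delta<q^n$, we denote by $D_q(n,\delta)$ the minimum degree of a function on $[n]$ of defect exactly $\delta$.
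\end{definition}

Robert's theorem \cite{R86} states that if the interaction graph of a function is acyclic, then some iterate of this function is constant. In particular, the function has a unique fixed point. We use it in the following form.

\begin{proposition}\label{pro:robert}
If the interaction graph of $h$ is acyclic, then $x\mapsto x-h(x)$ is a bijection.
\end{proposition}

\begin{proof}
The preimages of $y$ are the fixed points of $x\mapsto y+h(x)$, which has the same interaction graph as $h$.
\end{proof}

Defects can be added at the cost of a few extra vertices.

\begin{proposition}\label{pro:sum}
Let $S$ and $V$ be disjoint, and let $(f^a)_{a\in A^S}$ be functions on $V$ with interaction graphs $G^a$. There is a function on $S\cup V$ of defect $\sum_a\df(f^a)$ in which each vertex of $S$ has in-degree one, and each $i\in V$ has all its in-neighbors in $S\cup\bigcup_aG^a(i)$.
\end{proposition}

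\begin{proof}
Take $(a,x)\mapsto(a,f^a(x))$.
\end{proof}

\section{Maximal rank over an arbitrary alphabet}\label{sec:general}

The lower bound comes from a smallest set of outputs that is not equidistributed. For $U\subseteq[n]$ and $u\in A^U$, let
\[
e_U(u)=|\{x\in A^n: f(x)_U=u\}|-q^{n-|U|}.
\]
We say that $U$ is {\em balanced} if $e_U=0$, and {\em critical} if it is not balanced while all its strict subsets are. The empty set is balanced, and $[n]$ is balanced only if $f$ is a bijection. So every non-bijective function has a non-empty critical set.

\medskip
In the next lemma, the second point is essentially the divisibility observation of \cite{ABG26}. The claim used for the first point is a form of the classical bound on the support of a null design \cite{FP83}.

\begin{lemma}\label{lem:critical}
Let $f$ have degree at most $d$, with $d\geq 1$, and let $U$ be a critical set of size $k$.
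\begin{enumerate}
\item If all the values of $e_U$ are multiples of $m\geq 1$, then $\df(f)\geq 2^{k-1}m$.
\item If $\max(k,|G(U)|)\leq s\leq n$, then all the values of $e_U$ are multiples of $q^{n-s}$.
\item $|G(U)|\leq k(d-1)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A {\em line} of $A^k$ is obtained by fixing all the coordinates but one.

\begin{claim*}
A non-zero map $e:A^k\to\mathbb{Z}$ whose sum on every line is zero is negative on at least $2^{k-1}$ points.
\end{claim*}

\begin{subproof}
This is clear for $k=1$. For $k>1$, fixing the last coordinate gives $q$ maps on $A^{k-1}$, each with zero sum on every line. They add up to zero and are not all zero, so at least two of them are non-zero. By induction, each of these two is negative on at least $2^{k-2}$ points.
\end{subproof}

Summing $e_U$ over the coordinate $i\in U$ gives $e_{U\setminus\{i\}}$, which is zero. By the claim, there are at least $2^{k-1}$ points $u$ with $e_U(u)\leq -m$. For such a point, the $q^{n-k}$ configurations $y$ with $y_U=u$ have at most $q^{n-k}-m$ preimages in total, so at least $m$ of them are orphans. This proves the first point.

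\medskip
Since $f(x)_U$ only depends on $x_{G(U)}$, the number of solutions of $f(x)_U=u$ is a multiple of $q^{n-|G(U)|}$. Both this number and $q^{n-k}$ are thus multiples of $q^{n-s}$, which proves the second point.

\medskip
Suppose that $U$ has a partition into non-empty sets $U_1,U_2$ with $G(U_1)\cap G(U_2)=\emptyset$. For a uniformly random $x$, the variables $f(x)_{U_1}$ and $f(x)_{U_2}$ are independent, and they are uniform since $U$ is critical. Then $U$ is balanced, a contradiction. Hence $U$ can be enumerated so that each vertex but the first shares an in-neighbor with an earlier one. This gives $|G(U)|\leq d+(k-1)(d-1)$, which is the third point.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $f$ be a non-bijective function on $[n]$ of degree at most $d$, with $d\geq 1$. Then $\df(f)\geq 2^{n/d-1}$, and if $d\geq 2$ then
\[
\df(f)\geq 2^{\lceil (n-1)/(d-1)\rceil-1}.
\]
\end{theorem}

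\begin{proof}
Let $U$ be a critical set of size $k$, let $s=\max(k,|G(U)|)$ and $t=n-s$. By the first two points of Lemma~\ref{lem:critical},
\[
\df(f)\geq 2^{k-1}q^t\geq 2^{k+t-1}.
\]
Since $s\leq kd$, we have $n\leq (k+t)d$, and the first bound follows. If $d\geq 2$, the third point gives $s\leq k(d-1)+1$. Thus $n-1\leq (k+t)(d-1)$, and the second bound follows.
\end{proof}

\begin{remark}
When $q$ is a prime power, the weaker exponential bound $q^{\lceil n/(d(q-1))\rceil-1}$ can also be derived from the divisibility theorem of Ax \cite{A64}, applied to a linear combination of the $f_i$ that is not equidistributed.
\end{remark}

We now describe the construction that matches Theorem~\ref{thm:lower}. Let $V$ be partitioned into a set $R=[k]$, with $k\geq 1$, and possibly empty sets $W_1,\dots,W_k$ with union $W$. Let $w\in A^W$. For $i\in R$, let $i^+$ be the successor of $i$ modulo $k$, and define the {\em gate}
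\[
\gamma_i(x)=\One{x_i\leq 1}\wedge\One{x_{i^+}\leq 1}\wedge\bigwedge_{j\in W_i}\One{x_j=w_j}.
\]
The associated {\em gated cycle} is the function $g$ such that $g_j(x)=x_j$ for $j\in W$ and, for $i\in R$,
\[
g_i(x)=\begin{cases}x_i\oplus x_{i^+}&\text{if }\gamma_i(x)=1,\\ x_i&\text{otherwise.}\end{cases}
\]
Thus $i$ has in-degree at most $|W_i|+2$. The {\em core} of $g$ is the set $Q$ of configurations $x$ with $x_R\in\{0,1\}^k$ and $x_W=w$.

\begin{lemma}\label{lem:gated}
The gated cycle $g$ permutes $A^V\setminus Q$ and maps $Q$ into itself. Two distinct points of $Q$ have the same image if and only if they differ at every vertex of $R$. In particular, $\df(g)=2^{k-1}$.
\end{lemma}

\begin{proof}
Call $x$ and $y$ equivalent if $x_W=y_W$ and, for each $i\in R$, either $x_i=y_i$ or $x_i,y_i\leq 1$. Each class is mapped into itself, and the gates are constant on it. A class is a copy of $\{0,1\}^I$, where $I$ is the set of $i\in R$ with $x_i\leq 1$. On this copy, $g$ acts as $x\mapsto x\oplus h(x)$, where $h_i(x)=x_{i^+}$ if $\gamma_i=1$ and $h_i(x)=0$ otherwise.

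The core is the only class on which all the gates equal one. On any other class, the interaction graph of $h$ is a strict subgraph of a cycle, so $g$ is bijective there by Proposition~\ref{pro:robert}, applied over $\{0,1\}$. On the core, $g$ is linear over $\mathbb{Z}_2$ and its kernel consists of the two constant words.
\end{proof}

\begin{theorem}\label{thm:extremal}
For all $q\geq 2$ and $2\leq d\leq n$,
\[
2^{\lceil (n-1)/(d-1)\rceil-1}\leq\mu_q(n,d)\leq 2^{\lceil n/(d-1)\rceil-1}.
\]
The two bounds coincide unless $d-1$ divides $n-1$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. Let $k=\lceil n/(d-1)\rceil$, so that $k\leq n$ and $n-k\leq k(d-2)$. The $n-k$ vertices outside $[k]$ can be split into $k$ sets of size at most $d-2$. The resulting gated cycle has degree at most $d$ and defect $2^{k-1}$.
\end{proof}

When $d-1$ divides $n-1$, the lower bound may be the right value. This is trivial for $n=d$. The next proposition shows that it also happens for $n=2d-1$ with at least three letters, and closes the gap left in \cite{ABG26} for defect two. For odd $n$, we add gates to a variant of the three-vertex example given there.

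\begin{proposition}\label{pro:two}
If $q\geq 3$ and $n\geq 3$, then $D_q(n,2)=\lceil (n+1)/2\rceil$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:lower}, a function of defect two has degree $d\geq 2$ and satisfies $n-1\leq 2(d-1)$. This gives the lower bound. If $n$ is even, a gated cycle with $k=2$ and $|W_1|=|W_2|$ attains it.

\medskip
Let $n=2d-1$. Split the vertices other than $1,2,3$ into two sets $W,W'$ of size $d-2$; these vertices keep their values. Write $(a,b,z)=(x_1,x_2,x_3)$. Let $\pi_b$ be the transposition of $0$ and $2$ if $b=0$ and $x_{W'}=0$, and the translation $z\mapsto z+b$ otherwise. We set
\[
f_1(x)=\begin{cases}\One{z=1}&\text{if }x_W=0\text{ and }a=0,\\ \One{z\neq 0}&\text{if }x_W=0\text{ and }a=1,\\ a&\text{otherwise,}\end{cases}
\qquad f_2(x)=b+\One{a=0},\qquad f_3(x)=\pi_b(z).
\]
The degree is at most $d$. Fix $x_W$ and $x_{W'}$. If $x_W\neq 0$, then $f(x)$ determines successively $a$, $b$ and $z$, so there is no orphan.

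Suppose that $x_W=0$, and prescribe $f_2(x)=v$ and $f_3(x)=w$. For each $a$, exactly one pair $(b,z)$ satisfies these two equations. The corresponding value of $f_1(x)$ is
\[
\One{\pi_{v-1}(1)=w}\ \text{ if }a=0,\qquad \One{\pi_v(0)\neq w}\ \text{ if }a=1,\qquad a\ \text{ if }a\geq 2.
\]
So one value of $f_1$ is missed if exactly one of $\pi_{v-1}(1)$ and $\pi_v(0)$ equals $w$, and none is missed otherwise. We always have $\pi_{v-1}(1)=v$. We also have $\pi_v(0)=v$, except when $v=0$ and $x_{W'}=0$, in which case $\pi_v(0)=2$. Hence there are exactly two orphans, one for $w=0$ and one for $w=2$.
\end{proof}

\section{Maximal rank in the boolean case}\label{sec:boolean}

With two letters, the previous construction is not available. A parity argument, in the manner of the Chevalley--Warning theorem, shows that the gated cycle is then optimal, unless a single unbalanced local function does better. The case $d=2$ is already in \cite{ABG26}.

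\begin{theorem}\label{thm:boolean}
For all $2\leq d\leq n$,
\[
\mu_2(n,d)=\min\big(2^{n-d},\,2^{\lceil n/(d-1)\rceil-1}\big).
\]
In particular, $\mu_2(n,d)=2^{\lceil n/(d-1)\rceil-1}$ for $3\leq d<n$.
\end{theorem}

\begin{proof}
A function of defect one on $d$ vertices, completed by the identity on the other vertices, has defect $2^{n-d}$. Together with Theorem~\ref{thm:extremal}, this gives the upper bound.

\medskip
Let $f$ be non-bijective of degree at most $d$, and let $U$ be a critical set of size $k$. If $k=1$, then Lemma~\ref{lem:critical} with $s=d$ gives $\df(f)\geq 2^{n-d}$. Suppose that $k\geq 2$, and let $s=\min(n,k(d-1))$.

\begin{claim*}
All the values of $e_U$ are multiples of $2^{n-s}$.
\end{claim*}

\begin{subproof}
If $|G(U)|\leq k(d-1)$, this is the second point of Lemma~\ref{lem:critical}. Otherwise, by the third point, $|G(U)|=k(d-1)+1$ and $s=k(d-1)$.

Recall that a boolean function of $m$ variables takes the value one an even number of times if and only if its multilinear polynomial over $\mathbb{Z}_2$ has degree less than $m$. Since $k\geq 2$, each $\{i\}\subseteq U$ is balanced. If $f_i$ has $d$ inputs, it thus equals one on $2^{d-1}$ assignments of these inputs, which is an even number. So in all cases the polynomial of $f_i$ has degree at most $d-1$.

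It follows that the indicator of $f(x)_U=u$ is a polynomial of degree at most $k(d-1)<|G(U)|$. Hence this equation has an even number of solutions in $\{0,1\}^{G(U)}$, and its number of solutions in $\{0,1\}^n$ is a multiple of $2^{n-|G(U)|+1}=2^{n-s}$. So is $2^{n-k}$, because $k\leq s$.
\end{subproof}

With $t=n-s$, we obtain $\df(f)\geq 2^{k+t-1}$ and $n\leq k(d-1)+t\leq (k+t)(d-1)$. This proves the lower bound. Finally, $n-d\geq\lceil n/(d-1)\rceil-1$ is equivalent to $(n-d)(d-2)\geq 1$, which gives the last assertion.
\end{proof}

\begin{remark}
It follows that $D_2(n,2)=\lceil n/2\rceil+1$ for $n\geq 4$. Indeed, defect two forces $d\geq n-1$ or $d-1\geq n/2$, and a gated cycle with $k=2$ attains the bound. So for odd $n\geq 5$, two letters need exactly one more in-neighbor than three letters.
\end{remark}

\section{Functions of prescribed rank}\label{sec:prescribed}

A function of defect $\delta$, with $1\leq\delta\leq q^n-2$, is neither bijective nor constant. By Theorem~\ref{thm:lower},
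\begin{equation}\label{eq:lower}
D_q(n,\delta)\geq\frac{n}{1+\log\delta}.
\end{equation}
Gated cycles only give powers of two, and one could expect arithmetic obstructions for other defects. We show that they never cost more than a constant factor. We first consider moderate defects, for which \eqref{eq:lower} is asymptotically exact (Section~\ref{sec:small}). We then give a second construction that covers the whole range (Section~\ref{sec:all}).

\subsection{Moderate defects}\label{sec:small}

We use gated cycles in which the two bits are replaced by three letters. Let $p\geq 2k$. Among $p$ vertices, choose $k$ disjoint pairs, called {\em cells}, and split the other vertices into sets $W_1,\dots,W_k$ of size at most $\lceil p/k\rceil-2$. A function is {\em adapted} to this layout if the vertices outside the cells keep their values, and the vertices of cell $i$ only read $W_i$ and the cells $i$ and $i-1$ (modulo $k$).

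\begin{lemma}\label{lem:digit}
For each $0\leq j<k$, some adapted function has defect $2^k-2^j$.
\end{lemma}

\begin{proof}
Each cell $i$ holds a letter $z_i$ of $\Sigma=A^2$, and we write $z_0=z_k$. We name three letters of $\Sigma$ as $0,1,2$. Let $\alpha=(0\,1)$ and $\beta=(1\,2)$, so that $\beta\alpha$ is a cycle of length three. Let $m=k-j$. For $i\in[k]$ and $a\in\Sigma$, let $\sigma^i_a$ be the identity of $\Sigma$, except that
\[
\sigma^1_1=\beta\alpha,\qquad \sigma^i_1=\alpha\ \text{ for }2\leq i\leq k,\qquad \sigma^i_2=\beta\alpha\ \text{ for }2\leq i\leq m.
\]
The new value of cell $i$ is $(\sigma^i_{z_{i-1}})^{-1}(z_i)$ if $x_{W_i}=0$, and $z_i$ otherwise.

\medskip
If $x_{W_i}\neq 0$ for some $i$, then the image gives $z_i$, then $z_{i+1}$, and so on around the cycle. So all the orphans have $x_{W_i}=0$ for every $i$. In that case, the preimages of $y\in\Sigma^k$ are the solutions of
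\[
z_i=\sigma^i_{z_{i-1}}(y_i)\qquad (1\leq i\leq k).
\]
The first equation involves $z_k$ only through the bit $\varepsilon=\One{z_k=1}$. Each choice of $\varepsilon$ thus determines $z_1,\dots,z_k$ and a new bit $\varphi_y(\varepsilon)=\One{z_k=1}$. The preimages of $y$ correspond to the fixed points of $\varphi_y$. There is one if $\varphi_y$ is constant, and there are zero or two otherwise. The average number of preimages is one, so the defect is half the number $N$ of words $y$ for which $\varphi_y$ is not constant.

\medskip
To compute $N$, we follow the unordered pair of values of $z_i$ given by the two choices of $\varepsilon$. Once the two values are equal, they remain so. The values of $y_1$ that give distinct values produce each of the pairs $\{0,1\}$, $\{1,2\}$, $\{0,2\}$ once. For $2\leq i\leq m$, as $y_i$ varies, the pair $\{0,1\}$ produces itself twice, the pair $\{1,2\}$ produces itself twice, and the pair $\{0,2\}$ produces each of the three pairs once. All the other choices of $y_i$ give equal values. After $m$ cells, the three pairs therefore occur for $2^m-1$, $2^m-1$ and $1$ prefixes of $y$, respectively. So $2^{m+1}-2$ prefixes give a pair of distinct letters that contains $1$.

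For $i>m$, such a pair produces $\{0,1\}$ twice, while $\{0,2\}$ only produces equal values. Finally, $\varphi_y$ is non-constant exactly when the last pair consists of $1$ and another letter. Hence $N=2^j(2^{m+1}-2)$, and the defect is $2^k-2^j$.
\end{proof}

\begin{theorem}\label{thm:moderate}
Let $\delta\geq 2$, let $k$ be the largest integer with $k2^k\leq\delta$, and let $s=\lceil\log(4k+4)\rceil$. If $n\geq 2k+s$, then
\[
D_q(n,\delta)\leq\lceil n/k\rceil+s+2.
\]
Consequently, $D_q(n,\delta)=(1+o(1))\,n/\log\delta$ when $\delta\to\infty$ and $\log\delta=o(n/\log n)$.
\end{theorem}

\begin{proof}
Write the residue of $-\delta$ modulo $2^k$ as $\sum_{j\in J}2^j$, with $J\subseteq\{0,\dots,k-1\}$. The sum $\sum_{j\in J}(2^k-2^j)$ is congruent to $\delta$ modulo $2^k$, and it is at most $k2^k\leq\delta$. By adding copies of $2^k-2^{k-1}$, we write $\delta$ as a sum of terms $2^k-2^j$. Each term is at least $2^{k-1}$ and $\delta<(k+1)2^{k+1}$, so there are fewer than $4k+4\leq q^s$ terms.

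By Lemma~\ref{lem:digit}, each term is the defect of a function adapted to one fixed layout on $n-s$ vertices. We complete this family with copies of the identity, which is also adapted, and apply Proposition~\ref{pro:sum} with $|S|=s$. The degree is at most $s+4+(\lceil n/k\rceil-2)$.

Under the hypotheses of the last assertion, $k=(1+o(1))\log\delta$ and $s=o(n/k)$, and we conclude with \eqref{eq:lower}.
\end{proof}

\subsection{Arbitrary defects}\label{sec:all}

When $\delta$ is exponential in $n$, the term $s$ above is about $\log n$, so it does not give a bounded degree. To avoid it, we let the gates compare the configuration with a threshold. This yields the multiples of a fixed number, and a composition with a gated cycle then corrects the residue. Throughout this section, $k\geq 1$ and
\[
u=(q-1)q^{2k}.
\]
The next lemma uses the standard encoding of a branching program by a linear system (see \cite{V79}).

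\begin{lemma}\label{lem:threshold}
Let $V$ be partitioned into blocks $B_1,\dots,B_k$ of size at most $L$ and a set $Z$ of size $2k+1$. For each $i$, let $C_i\subseteq A^{B_i}$ be non-empty and totally ordered. Order $C=C_1\times\dots\times C_k$ lexicographically, and let $M$ consist of its first $m$ elements, where $0\leq m\leq|C|$. There exist $z^*\in A^Z$ and a function $f$ on $V$ such that:
\begin{itemize}
\item $f$ has degree at most $L+3$, and the vertices outside $Z$ keep their values;
\item $\df(f)=mu$, and $(c,z^*)$ is an orphan if and only if $c\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
If $m=0$, take the identity. Otherwise, let $(\theta_1,\dots,\theta_k)$ be the last element of $M$. Write $c_i=x_{B_i}$, and call $a_0,\dots,a_k,b_1,\dots,b_k$ the variables of $Z$. With $b_0=0$, their new values are
\begin{align*}
a'_i&=a_i-\One{c_i=\theta_i}\,a_{i-1}&&(1\leq i\leq k),\\
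b'_i&=b_i-\One{c_i\in C_i}\,b_{i-1}-\One{c_i\in C_i\text{ and }c_i<\theta_i}\,a_{i-1}&&(1\leq i\leq k),\\
a'_0&=a_0-a_k-b_k.
\end{align*}
The degree is at most $L+3$. Fix $c$. The first two lines express successively each $a_i$ and $b_i$ as a linear form in $a_0$ and in the $a'_j,b'_j$ with $j\geq 1$. By induction on $i$, the coefficient of $a_0$ in $a_i$ is the indicator that $(c_1,\dots,c_i)=(\theta_1,\dots,\theta_i)$. Similarly, its coefficient in $b_i$ is the indicator that $(c_1,\dots,c_i)$ lies in $C_1\times\dots\times C_i$ and strictly precedes $(\theta_1,\dots,\theta_i)$. So the third line becomes
\[
a'_0=\One{c\notin M}\,a_0-\lambda_c,
\]
where $\lambda_c$ is a linear form in the $a'_j,b'_j$ with $j\geq 1$.

If $c\notin M$, this equation has a unique solution $a_0$. If $c\in M$, it has a solution if and only if $a'_0=-\lambda_c$. This leaves $u$ orphans, including the point $z^*$ where $a'_0=1$ and the other coordinates of $Z$ are zero.
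\end{proof}

From now on, $\ell$ is the least integer such that $2^{\ell-1}\geq q^3$. Note that $\ell\geq 4$.

\begin{lemma}\label{lem:residue}
Let $p\geq(\ell+2)k+1$ and $L=\lceil p/k\rceil$.
\begin{enumerate}
\item Each multiple of $u$ between $0$ and $(q-1)q^{p-1}$ is the defect of a function on $[p]$ of degree at most $L+3$.
\item Each residue class modulo $u$ contains the defect of a function on $[p]$ of degree at most $L+5$ and defect at most $4^{\ell k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a set $Z$ of $2k+1$ vertices, and split the other vertices into $k$ blocks whose sizes are between $\ell$ and $L$. The first point is Lemma~\ref{lem:threshold} with $C_i=A^{B_i}$.

\medskip
For the second point, mark $\ell$ vertices in each block. Let $R$ be the set of marked vertices and $K=|R|=\ell k$. Let $C_i$ consist of the patterns that take values in $\{0,1\}$ on the marked vertices of $B_i$ and vanish on the others. We order these patterns lexicographically, so that $C$ is a lexicographically ordered copy of $\{0,1\}^K$. We have
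\[
u\leq q^{3k}\leq 2^{(\ell-1)k}\leq 2^{K-1}.
\]
Let $0\leq m<u$, and let $f$, $M$ and $z^*$ be given by Lemma~\ref{lem:threshold}. Since $m<2^{K-1}$, the first marked coordinate is zero on all of $M$.

Let $g$ be a gated cycle on $R$ whose core is $Q=C\times\{z^*\}$. Its gates have to test the unmarked part of each block and each vertex of $Z$. These are $3k+1\leq K$ items, and we give them to distinct gates. Each marked vertex of $g\circ f$ then reads two marked vertices, together with either a part of one block or the in-neighbors, for $f$, of one vertex of $Z$. On the other vertices, $g\circ f$ agrees with $f$. So $g\circ f$ has degree at most $L+5$.

\begin{claim*}
$\df(g\circ f)=2^{K-1}+m(u-1)$.
\end{claim*}

\begin{subproof}
Let $O$ be the set of orphans of $f$. We have $|O|=mu$ and $O\cap Q=M\times\{z^*\}$. By Lemma~\ref{lem:gated}, $g$ permutes the complement of $Q$, so $g\circ f$ has $|O\setminus Q|=mu-m$ orphans outside $Q$. On $Q$, the function $g$ identifies the points in complementary pairs. Each pair contains a point whose first marked coordinate is one, and this point is not in $O$. Hence $g(Q\setminus O)=g(Q)$, and $g\circ f$ has $2^{K-1}$ orphans in $Q$.
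\end{subproof}

This defect is at most $2^{K-1}+4^{K-1}\leq 4^K$. It is congruent to $2^{K-1}-m$ modulo $u$, so it takes every residue as $m$ varies.
\end{proof}

\begin{theorem}\label{thm:all}
For every $q\geq 2$ there is a constant $c_q$ such that, for all $n$ and all $1\leq\delta\leq q^n-2$,
\[
\frac{n}{1+\log\delta}\leq D_q(n,\delta)\leq c_q\,\frac{n}{1+\log\delta}.
\]
\end{theorem}

\begin{proof}
The lower bound is \eqref{eq:lower}. Let $r=q^n-\delta$ be the prescribed rank.

\medskip
{\em Case $r\geq q^{n-2}$.} If $\delta<q^{2\ell+5}$, then $\log\delta$ is bounded in terms of $q$, and the trivial bound $D_q(n,\delta)\leq n$ is enough. Otherwise, let $p=n-5$ and $P=q^p$. Since $\delta<q^n$, we have $p>2\ell\geq 8$. Let $k$ be the largest integer such that
\[
E:=4^{\ell k}\leq\min(\delta,2^p).
\]
Then $k\geq 1$ and $p\geq 2\ell k\geq(\ell+2)k+1$, so Lemma~\ref{lem:residue} applies. Write
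\[
\delta-E=a(P-1)+\rho,\qquad a\geq 0,\quad 0\leq\rho<P-1.
\]
We have $\delta\leq(q^5-q^3)P$ and $P-1>q^5$. Therefore $a\leq q^5-q^3\leq q^5-8$.

By the second point of Lemma~\ref{lem:residue}, some function on $[p]$ has a defect $\eta\leq E$ congruent to $E+\rho$ modulo $u$. The number $E+\rho-\eta$ is a multiple of $u$ between $0$ and $2P$. Since $(q-1)q^{p-1}$ is a multiple of $u$ and is at least $P/2$, this number is the sum of four defects given by the first point.

We now apply Proposition~\ref{pro:sum}, with $|S|=5$, to these five functions, to $a$ constant functions (each of defect $P-1$), and to $q^5-a-5$ copies of the identity. The total defect is
\[
\eta+(E+\rho-\eta)+a(P-1)=\delta.
\]
With $L=\lceil p/k\rceil$, the degree is at most
\[
5+(L+5)+4(L+3)+1=5L+23\leq 33\,n/k.
\]
Finally, $p\geq n/2\geq\log\delta/(2\log q)$, so the maximality of $k$ gives
\[
4\ell k\geq 2\ell(k+1)>\min(\log\delta,p)\geq\frac{\log\delta}{2\log q}.
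\]
Hence, in this case, $D_q(n,\delta)\leq c\,n/(1+\log\delta)$ for a constant $c$ that only depends on $q$.

\medskip
{\em Case $r<q^{n-2}$.} Let $n'$ be the integer such that $q^{n'-2}\leq r<q^{n'-1}$. Then $n'<n$, and $\delta'=q^{n'}-r$ is at least $2^{n'-1}$. By the first case, some function on $[n']$ has rank $r$ and degree at most $c\,n'/(1+\log\delta')\leq c$. Adding $n-n'$ vertices with constant local functions changes neither the rank nor the degree. Since $1+\log\delta\leq 2n\log q$, we can take $c_q=2c\log q$.
\end{proof}

The ranks $1$ and $q^n$ are reached by constant functions and by the identity. Theorem~\ref{thm:all} thus gives the following characterization.

\begin{corollary}\label{cor:bounded}
Fix $q\geq 2$, and let $1\leq r_n\leq q^n$ for each $n\geq 1$. There exist functions on $[n]$ of rank $r_n$ and of bounded degree if and only if there is $\varepsilon>0$ such that, for every $n$, either $r_n=q^n$ or $q^n-r_n\geq 2^{\varepsilon n-1}$.
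\end{corollary}

\section{Conclusion}\label{sec:conclusion}

A system of bounded degree is either a bijection or misses exponentially many configurations, and this is the only restriction on its rank. The smallest positive defect is reached, up to a factor of two, by one cycle whose arcs are guarded by conjunctions. Table~\ref{table} collects the bounds and compares them with those of \cite{ABG26}.

\medskip
Three questions remain. The first is the exact value of $\mu_q(n,d)$ when $q\geq 3$ and $d-1$ divides $n-1$, beyond the cases $n=d$ and $n=2d-1$. The second is whether the asymptotic formula of Theorem~\ref{thm:moderate} holds for all $\delta\to\infty$ with $\log\delta=o(n)$; we made no attempt to optimize the constant of Theorem~\ref{thm:all}. The third concerns the number of non-periodic configurations. It is at least the defect, so it obeys the same lower bounds. Is every exponentially large value also reachable with bounded degree?

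\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|l|l|l|l|}
\hline
{\bf Quantity}&{\bf Range}&{\bf Bounds in \cite{ABG26}}&{\bf This paper}\\\hline\hline
$\mu_q(n,d)$&$d-1\nmid n-1$&$\geq\frac{n+\log_q2}{d+\log_q2}$&$2^{\lceil n/(d-1)\rceil-1}$\\\hline
$\mu_q(n,d)$&$n=k(d-1)+1$&$\geq\frac{n+\log_q2}{d+\log_q2}$&between $2^{k-1}$ and $2^k$\\\hline
$\mu_2(n,d)$&$3\leq d<n$&$\geq\frac{n+1}{d+1}$&$2^{\lceil n/(d-1)\rceil-1}$\\\hline\hline
$D_q(n,2)$&$q\geq 3$, $n\geq 3$&$\geq\frac n2-1$; $\leq\lceil\frac{2n}3\rceil$ for odd $q$&$\lceil (n+1)/2\rceil$\\\hline
$D_2(n,2)$&$n\geq 4$&$\geq\frac n2-1$&$\lceil n/2\rceil+1$\\\hline
$D_q(n,\delta)$&$1\ll\log\delta\ll n/\log n$&$\geq\frac n\delta-1$&$(1+o(1))\,n/\log\delta$\\\hline
$D_q(n,\delta)$&$1\leq\delta\leq q^n-2$, $q$ fixed&$\geq\frac n\delta-1$&$\Theta(n/(1+\log\delta))$\\\hline
\end{tabular}
\caption{\label{table}The smallest positive defect $\mu_q(n,d)$ in degree at most $d$, and the smallest degree $D_q(n,\delta)$ for defect $\delta$.}
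\end{table}

\end{document}
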